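\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal F}
\newcommand{\uu}{\mathbb U}
\newcommand{\rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{pd}[lem]{Proposition-Definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{re}[lem]{Remark}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}

\title[The Maslov index as a winding number]
{The Maslov index in $JB^*$-triples\\ as a winding number}
\author{Claude}
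\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Merigon's Maslov index for Fredholm paths of
invertible tripotents in a $JB^*$-triple is well defined, additive and
homotopy invariant. Averaging the spectral counting function produces a
continuous map to the circle, whose winding number is the index up to
endpoint terms. In finite dimension this map can be taken to be the
determinant, and the same identity gives the relation with the Souriau
index and the triple index.

\medskip
\noindent\textsc{R\'esum\'e.}
Une moyenne de la fonction de comptage spectral permet d'\'ecrire
l'indice de Maslov dans un $JB^*$-triple comme un nombre de tours, \`a
des termes de bord pr\`es. Son existence, son invariance par homotopie
et son lien avec l'indice de Souriau d\'ecoulent de cette seule formule.
\end{abstract}

\maketitle
\setcounter{section}{-1}

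\section{Introduction}

Maslov's index counts, with signs, the times at which a moving
Lagrangian subspace fails to be transverse to a fixed one. Arnold
\cite{Ar} identified the index of a loop with the degree of its image
under a map $\mathrm{Det}^2$ to the circle. This description makes
homotopy invariance evident. It also underlies Souriau's formula
\cite{So} for the index on the universal cover of the Lagrangian
Grassmannian.

In a symplectic Hilbert space the determinant is no longer available.
Booss-Bavnbek and Furutani \cite{BF,Fu} proceed as Phillips \cite{Ph}
did for the spectral flow. They cut the path into short pieces, choose a
spectral cut-off on each piece, and add the variations of the number of
eigenvalues below the cut-off. It must then be shown that the sum
depends neither on the cut-offs nor on the subdivision, and that it is
unchanged by a homotopy.

The finite-dimensional theory extends to Shilov boundaries of tube type
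domains, by work of Clerc, {\O}rsted and Koufany \cite{CO,Cl,CK}.
Merigon \cite{Me} brought the two extensions together, by defining the
index for Fredholm paths of invertible tripotents in any $JB^*$-triple.
His main result is that this index is well defined, additive and
homotopy invariant \cite[4.3, 4.4]{Me}. In finite dimension he expresses
it through the Souriau index and the triple index \cite[5.2]{Me}. The
proof begins with a perturbation lemma, based on Riesz integrals and on
the local structure of the manifold of idempotents \cite{CI}. It goes on
to compare cut-offs, and adapts the arguments of \cite{Fu} to handle
changes of subdivision and homotopies. The finite-dimensional formula is
obtained separately, by reduction to several model paths.

In this article we prove these results, in the same generality, by
returning to Arnold's argument. Let $k_\theta(x)$ be the number of
spectral values of $x$ on the arc from $1$ to $e^{i\theta}$. Instead of
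choosing a cut-off $\theta$, we average over it:
\[
F_a(x)=\frac1a\int_0^a k_\theta(x)\,d\theta,\qquad
D_a(x)=e^{-2\pi iF_a(x)}.
\]
The function $F_a$ jumps only by integers, so $D_a$ is continuous, and a
telescoping sum gives
\[
\Mas(x,e)=\wind(D_a\circ x)+F_a(x(1))-F_a(x(0)).
\]
The right side involves neither a subdivision nor its cut-offs, and it
is visibly additive and homotopy invariant. In finite dimension
$D_{2\pi}$ is the determinant, which gives the link with the Souriau
index. Thus one identity replaces the comparison of cut-offs, the
comparison of subdivisions, the homotopy argument and the model paths.
We still need the stability of multiplicities, a form of Merigon's
perturbation lemma. We prove it directly from the Jordan identity and
the continuous functional calculus.

The ideas have precedents for Hilbert space operators. The spectral flow
appears as the integer jump of the reduced $\eta$-invariant in
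\cite{APS}. It is treated as a winding number by Kirk and Lesch
\cite[\S6]{KL}, and, with cut-off functions and endpoint terms, by Wahl
\cite{Wa}. Pushnitski \cite{Pu} averages it over the circle to obtain
the spectral shift function. Lemma~\ref{sym} puts in Jordan form a known
argument on pairs of projections \cite{ASS,Si}. Our contribution is to
use the average to prove the existence of the index. This needs no
Hilbert space representation, no operator trace and no knowledge of the
fundamental group of a unitary group.

Section~1 recalls the Jordan theory that we use. Multiplicities and
their stability are the subject of Section~2. The main theorem is proved
in Section~3, and Section~4 deals with finite dimension.

\begin{nota}
The unit circle is $\uu$, and $\chi_\Gamma$ is the indicator function of
a set $\Gamma$. If $\gamma(t)=e^{i\psi(t)}$ with
$\psi:[0,1]\to\rr$ continuous, we put
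$\wind(\gamma)=(\psi(1)-\psi(0))/2\pi$. This real number is additive
under concatenation, and invariant under homotopies with fixed
endpoints. Paths and homotopies are norm continuous.
\end{nota}

\section{$JB^*$-triples and functional calculus}

The facts in this section are standard; see \cite{Up,HS,FK}. Let $E$ be
a $JB^*$-triple, let $\Sigma$ be the set of its invertible tripotents,
and fix $e\in\Sigma$. With $u\circ v=\{u,e,v\}$ and $u^*=\{e,u,e\}$, the
space $E$ is a $JB^*$-algebra with unit $e$. Its self-adjoint part $A$
is a $JB$-algebra, and $\Sigma$ consists of the invertible $x$ with
$x^{-1}=x^*$. Write $L(u)v=u\circ v$ and $P(u)=2L(u)^2-L(u^2)$. If
$s\in A$ and $s^2=e$, then $P(s)$ is an automorphism of $A$.
Polarising the Jordan identity gives \cite[Proposition II.1.1]{FK}
\begin{equation}\label{jordan}
L(u^2\circ v)=L(u^2)L(v)+2\bigl(L(u\circ v)-L(u)L(v)\bigr)L(u).
\end{equation}

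Let $x\in\Sigma$. Since $x^m\circ x^n=x^{m+n}$ for all integers $m,n$,
the closed subalgebra generated by $x$ and $x^*$ is associative. An
associative $JB^*$-algebra is a commutative $C^*$-algebra. Hence this
subalgebra is the image of an isometric $*$-homomorphism
$f\mapsto f(x)$ defined on $C(U_x)$, where $U_x\subset\uu$ is the
spectrum of $x$ in the subalgebra. Elements of $A$ have the analogous
real functional calculus. For a fixed $f\in C(\uu)$, \emph{the map
$x\mapsto f(x)$ is continuous on $\Sigma$}: this is clear for Laurent
polynomials, and follows in general by uniform approximation.

The pair $(x,e)$ is called \emph{transverse} if $P(x-e)$ is invertible,
that is, if $x-e$ is invertible. This is equivalent to $1\notin U_x$.
Indeed, if $1\notin U_x$ the functional calculus supplies an inverse of
$x-e$. If $1\in U_x$, then $P(x-e)$ acts on $C(U_x)$ as multiplication
by $(\lambda-1)^2$, so it is not bounded below.

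An idempotent $p\in A$ has \emph{finite rank} if $A_p=P(p)A$ is a finite
direct sum of simple Euclidean Jordan algebras and spin factors, the
latter of any dimension and of rank $2$. Then $\rk p$ is the sum of the
ranks of the summands. For such a $p$ we use two properties.
\begin{itemize}
\item[(R1)] Every element of $A_p$ is a root of a nonzero polynomial.
\item[(R2)] If $p=q_1+\dots+q_l$ with orthogonal idempotents $q_j$, then
each $q_j$ has finite rank and $\rk p=\sum_j\rk q_j$.
\end{itemize}
Since $q_j\in A_p$ and $A_{q_j}=P(q_j)A_p$, both can be checked in each
summand. A Euclidean Jordan algebra is finite dimensional, and its
subalgebras $A_{q_j}$ are Euclidean. Jordan frames of these subalgebras
combine to form a Jordan frame of the algebra, and the cardinality of
any Jordan frame is the rank \cite[Chapters III, IV]{FK}. In a spin
factor every element satisfies a quadratic equation. There, an
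idempotent $q\neq0,1$ has $A_q=\rr q$, and $1-q$ is the only nonzero
idempotent orthogonal to it.

\section{Fredholm pairs and multiplicities}

Let $x\in\Sigma$ and $\theta\in\rr$. If $e^{i\theta}$ is not an
accumulation point of $U_x$, then $\chi_{\{e^{i\theta}\}}(x)$ is an
idempotent of $A$. If moreover it has finite rank, put
\[
\mu_x(\theta)=\rk\chi_{\{e^{i\theta}\}}(x).
\]
In all other cases put $\mu_x(\theta)=\infty$. We call $\theta$
\emph{regular} for $x$ if $\mu_x(\theta)=0$, that is, if
$e^{i\theta}\notin U_x$. For an interval $I\subset\rr$, let
\[
N_x(I)=\sum_{\theta\in I}\mu_x(\theta)\in\{0,1,2,\dots,\infty\}.
\]

\begin{defi}[\cite{Me}]
The pair $(x,e)$ is \emph{Fredholm} if $\mu_x(0)<\infty$. Its
\emph{transversality index} is then $\mu(x,e)=\mu_x(0)$. The set of such
$x$ is denoted by $\F\Sigma_e$.
\end{defi}

Multiplication by $e^{i\theta}$ is an automorphism of the triple $E$, so
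$\mu_x(\theta)=\mu(e^{-i\theta}x,e)=\mu(x,e^{i\theta}e)$. These are
therefore the multiplicities used in \cite{Me}.

\begin{ex}\label{hilbert}
Let $H$ be the complexification of a real Hilbert space $H_0$, let
$E=\Sym(H)$ and $e=\id$. Then $\Sigma$ is the set of symmetric unitary
operators, a model of the Lagrangian Grassmannian, and
$A_p\simeq\Sym(pH_0)$. At an isolated point $e^{i\theta}$ of the
spectrum we thus have $\mu_x(\theta)=\dim\ker(x-e^{i\theta})$. Since $x$
is normal, $(x,e)$ is Fredholm exactly when $x-\id$ is a Fredholm
operator. This is the setting of \cite{BF}.
\end{ex}

\begin{lem}\label{sym}
If $p,q\in A$ are idempotents and $\nm{p-q}<1$, then an automorphism of
$A$ maps $p$ to $q$.
\end{lem}

\begin{proof}
Put $w=p+q-e$ and $d=p-q$. Expanding, we find
\[
w\circ d=0,\qquad w^2+d^2=e.
\]
As $\nm{e-w^2}<1$, the spectrum of $w$ avoids $0$. So $s=\sgn(w)$ is
defined, satisfies $s^2=e$, and is a limit of odd polynomials in $w$.
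Take $u=w$ and $v=w^n$ in \eqref{jordan} and apply both sides to $d$.
This gives $w^{n+2}\circ d=w^2\circ(w^n\circ d)$. By induction
$w^n\circ d=0$ for odd $n$, whence $s\circ d=0$ and $P(s)d=-d$. On the
other hand $P(s)$ fixes $e$ and $w$, by the functional calculus of $w$.
It therefore maps $2p=e+w+d$ to $e+w-d=2q$.
\end{proof}

\begin{pro}[Stability of multiplicities]\label{stab}
Let $\alpha<\beta$ be regular for $x\in\Sigma$, and suppose that
$N_x([\alpha,\beta])<\infty$. For all $y\in\Sigma$ near $x$, the numbers
$\alpha,\beta$ are regular for $y$ and
$N_y([\alpha,\beta])=N_x([\alpha,\beta])$.
\end{pro}

\begin{proof}
After cutting the interval at regular points, we may assume that
$\beta-\alpha<2\pi$ and that the arc $\Gamma=e^{i[\alpha,\beta]}$
contains at most one point of $U_x$. Choose $g\in C(\uu)$ vanishing on
$U_x$ and equal to $1$ on a neighbourhood $V$ of the endpoints of
$\Gamma$. Choose $f\in C(\uu)$ equal to $\chi_\Gamma$ outside $V$.

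For $y$ near $x$ we have $\nm{g(y)}<1$, so $U_y$ misses $V$. Thus
$\alpha,\beta$ are regular for $y$, and $q=f(y)=\chi_\Gamma(y)$ is an
idempotent. It tends to $p=\chi_\Gamma(x)$ as $y\to x$. By
Lemma~\ref{sym}, for $y$ near $x$ it has finite rank, equal to
$\rk p=N_x([\alpha,\beta])$.

The function equal to $\theta$ at $e^{i\theta}\in U_y\cap\Gamma$, where
$\alpha<\theta<\beta$, and to $0$ on the rest of $U_y$, defines an
element of $A_q$. By (R1) it takes finitely many values. So
$U_y\cap\Gamma$ is finite, and its points are isolated in $U_y$. Now
(R2) gives $\rk q=N_y([\alpha,\beta])$.
\end{proof}

\section{The Maslov index}

For $\theta\geq0$ put $k_\theta(x)=N_x([0,\theta])$. For $0<\eps<\pi$
and $a>0$ put
\begin{align*}
\Omega_\eps&=\{x\in\Sigma\mid \pm\eps\text{ are regular for }x
\text{ and }N_x([-\eps,\eps])<\infty\},\\
\F_a&=\{x\in\Sigma\mid k_a(x)<\infty\}.
\end{align*}
Both sets lie in $\F\Sigma_e$. Given a path $x:[0,1]\to\F\Sigma_e$, a
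subdivision $0=t_0<\dots<t_n=1$ with cut-offs $\eps_1,\dots,\eps_n$ is
\emph{admissible} if $x([t_{j-1},t_j])\subset\Omega_{\eps_j}$ for every
$j$. This is the condition imposed in \cite{Me}.

\begin{lem}\label{cover}
The sets $\Omega_\eps$ form an open cover of $\F\Sigma_e$. Every path in
$\F\Sigma_e$ has an admissible subdivision, and every compact subset of
$\F\Sigma_e$ lies in some $\F_a$.
\end{lem}

\begin{proof}
The sets are open by Proposition~\ref{stab}. If $x\in\F\Sigma_e$, all
small $\theta\neq0$ are regular for $x$, so $x\in\Omega_\eps$ for small
$\eps$. Admissible subdivisions exist by Lebesgue's covering lemma. A
compact set is covered by finitely many $\Omega_\eps$, and we take for
$a$ the least of these $\eps$.
\end{proof}

For $x\in\F_a$ define
\begin{equation}\label{defF}
F_a(x)=\frac1a\int_0^a k_\theta(x)\,d\theta
=\sum_{0\leq\theta<a}\Bigl(1-\frac\theta a\Bigr)\mu_x(\theta),
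\qquad D_a(x)=e^{-2\pi iF_a(x)}.
\end{equation}

\begin{lem}\label{cont}
The function $k_\eps-F_a$ is continuous on $\F_a\cap\Omega_\eps$.
Consequently $D_a:\F_a\to\uu$ is continuous.
\end{lem}

\begin{proof}
Let $x_n\to x$ in $\F_a\cap\Omega_\eps$. We have
\[
k_\eps(x_n)-F_a(x_n)
=\frac1a\int_0^a\bigl(k_\eps(x_n)-k_\theta(x_n)\bigr)\,d\theta .
\]
All but finitely many $\theta\in[0,a]$ are regular for $x$ and different
from $\eps$. For such a $\theta$, Proposition~\ref{stab}, applied to the
interval between $\theta$ and $\eps$, shows that the integrand equals
$k_\eps(x)-k_\theta(x)$ for large $n$. Next, enlarge $[0,\max(a,\eps)]$
slightly to a compact interval $I$ with endpoints regular for $x$ and
$N_x(I)<\infty$. For large $n$ the integrand is bounded in absolute
value by $N_{x_n}(I)=N_x(I)$, for all $\theta$ at once. Dominated
convergence gives the first assertion. The second follows because
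$D_a=e^{2\pi i(k_\eps-F_a)}$ on $\F_a\cap\Omega_\eps$, and these
relatively open sets cover $\F_a$.
\end{proof}

\begin{pd}\label{formula}
Let $x$ be a path in $\F\Sigma_e$. The integer
\[
\Mas(x,e)=\sum_{j=1}^n
\bigl(k_{\eps_j}(x(t_j))-k_{\eps_j}(x(t_{j-1}))\bigr)
\]
is the same for all admissible subdivisions and cut-offs. It is the
\emph{Maslov index} of $x$ with respect to $e$. For every $a$ such that
the path lies in $\F_a$,
\begin{equation}\label{main}
\Mas(x,e)=\wind(D_a\circ x)+F_a(x(1))-F_a(x(0)).
\end{equation}
\end{pd}

\begin{proof}
Fix such an $a$, which exists by Lemma~\ref{cover}. By Lemma~\ref{cont},
$2\pi(k_{\eps_j}-F_a)(x(t))$ is a continuous argument of $D_a(x(t))$ on
$[t_{j-1},t_j]$. Hence
\[
\wind(D_a\circ x)=\sum_{j=1}^n
\Bigl[(k_{\eps_j}-F_a)(x(t))\Bigr]_{t=t_{j-1}}^{t=t_j}.
\]
The terms in $F_a$ telescope, which proves \eqref{main}. The right side
of \eqref{main} does not involve the $t_j$ or the $\eps_j$.
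\end{proof}

\begin{theo}\label{thm}
The integer $\Mas(\,\cdot\,,e)$ adds when two paths in $\F\Sigma_e$ are
concatenated. It takes the same value on two paths that are homotopic in
$\F\Sigma_e$ with fixed endpoints.
\end{theo}

\begin{proof}
By Lemma~\ref{cover}, a single $\F_a$ contains the concatenated path, or
the image of the homotopy. Since $D_a$ is continuous on $\F_a$, the
right side of \eqref{main} has both properties.
\end{proof}

\section{Finite dimension}

Let $E$ be finite dimensional and simple, and let $r$ be the rank of
$A$. Each $x\in\Sigma$ can be written as
\begin{equation}\label{diag}
x=\sum_{j=1}^re^{i\theta_j}c_j,\qquad 0\leq\theta_j<2\pi,
\end{equation}
where $(c_j)$ is a Jordan frame of $A$ \cite[Proposition X.2.3]{FK}.
Thus $\F_{2\pi}=\Sigma$, and \eqref{defF} becomes
\begin{equation}\label{det}
F_{2\pi}(x)=r-\frac1{2\pi}\sum_{j=1}^r\theta_j,\qquad
D_{2\pi}(x)=\det x.
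\end{equation}

\begin{ex}
Let $E=\mathbb C$, $e=1$ and $x(t)=e^{i\varphi(t)}$ with $\varphi$
continuous. By \eqref{main} and \eqref{det},
$\Mas(x,1)=\lfloor\varphi(1)/2\pi\rfloor-\lfloor\varphi(0)/2\pi\rfloor$.
\end{ex}

Let $\iota$ be the triple index of \cite{Cl}, and $m$ the Souriau index
of \cite{CK} on the universal cover $\wt\Sigma$. They are invariant
under the identity component of the automorphism group of $E$, and under
its lifts, respectively. That group is transitive on $\Sigma$, so we may
use our $e$ as the unit in their description. We need the following
facts from \cite[\S\S3, 5, 6]{CK}; see also \cite[\S10]{Ko}. None of
them concerns paths.
\begin{itemize}
\item[(a)] $\wt\Sigma=\{(x,\varphi)\in\Sigma\times\rr\mid
\det x=e^{ir\varphi}\}$.
\item[(b)] The function $m$ is antisymmetric. For any three points
$\wt\sigma_j$ over $\sigma_j$ it satisfies Leray's formula
\[
\iota(\sigma_1,\sigma_2,\sigma_3)=m(\wt\sigma_1,\wt\sigma_2)
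+m(\wt\sigma_2,\wt\sigma_3)+m(\wt\sigma_3,\wt\sigma_1).
\]
\item[(c)] If $\wt e=(e,0)$ and $\wt x=(x,\varphi)$, with $x$ as in
\eqref{diag}, then
\[
m(\wt e,\wt x)=\frac1\pi
\Bigl(r\varphi+\sum_{j:\,\theta_j\neq0}(\pi-\theta_j)\Bigr).
\]
\end{itemize}
For $\wt\sigma,\wt\tau\in\wt\Sigma$, let $\Mas(\wt\sigma,\wt\tau,e)$ be
the index of the projection of a path from $\wt\sigma$ to $\wt\tau$.

\begin{theo}
For all $e\in\Sigma$ and all $\wt\sigma,\wt\tau\in\wt\Sigma$ over
$\sigma,\tau$,
\[
2\Mas(\wt\sigma,\wt\tau,e)=m(\wt\sigma,\wt\tau)+\iota(e,\tau,\sigma)
+\mu(\tau,e)-\mu(\sigma,e).
\]
\end{theo}

\begin{proof}
For $\wt x=(x,\varphi)$ put
$\kappa(\wt x)=F_{2\pi}(x)+r\varphi/2\pi$. Along a path in $\wt\Sigma$,
the function $r\varphi$ is a continuous argument of $D_{2\pi}=\det$. So
\eqref{main} reads
\[
\Mas(\wt\sigma,\wt\tau,e)=\kappa(\wt\tau)-\kappa(\wt\sigma).
\]
Exactly $\mu(x,e)$ of the $\theta_j$ vanish, so \eqref{det} and (c) give
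\[
2\kappa(\wt x)=m(\wt e,\wt x)+\mu(x,e)+r.
\]
Finally, by (b),
$m(\wt e,\wt\tau)-m(\wt e,\wt\sigma)
=m(\wt\sigma,\wt\tau)+\iota(e,\tau,\sigma)$.
\end{proof}

\begin{re}
For a loop the endpoint terms in \eqref{main} cancel. In any dimension,
the index of a loop is therefore the degree of $D_a\circ x$, and it is
invariant under free homotopies in $\F\Sigma_e$. In finite dimension it
is the degree of $\det\circ\,x$, as in Arnold's theorem.
\end{re}

\end{document}
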